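\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cU{\mathcal U}
\def\ux{\underline{x}}
\def\uy{\underline{y}}
\def\dimH{\dim_{\rm H}}
\def\dimB{\overline{\dim}_{\rm B}}

\title{Aubry Sets and the Boundary of Solenoidal Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the Aubry-Mather theory of dissipative systems to study the global attractor of the skew product $(x,s)\mapsto(Tx,\lambda s+A(x))$ over an expanding map $T$. For every $\lambda\in(0,1)$ and an open, dense and prevalent set of potentials $A$, we prove that the Aubry set is finite and that the upper boundary of the attractor consists of finitely many pieces of unstable manifolds of periodic orbits. This settles a conjecture of Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua about $C^1$ potentials on the circle. The result holds in every dimension and in every regularity class from H\"older to analytic, and the exceptional potentials have codimension one.
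\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to describe the boundary of the global attractor for a classical family of dissipative maps, the skew products
\begin{equation}\label{skew}
\Phi:M\times\R\longrightarrow M\times\R,\qquad \Phi(x,s)=(Tx,\ \lambda s+A(x)).
\end{equation}
Here $T$ is an expanding map of a closed manifold $M$, $0<\lambda<1$, and $A:M\to\R$ is a function, called the \emph{potential}. The basic case is $Tx=\ell x$ on $\R/\Z$. Then $\Phi$ multiplies the area form of the cylinder by the constant $\ell\lambda$, so it is a non-invertible relative of the conformally symplectic maps.

The global attractor of $\Phi$ is known as a \emph{solenoidal attractor}. It is a union of unstable leaves, one for each backward itinerary of $T$, and these uncountably many leaves may cross each other. On the cylinder, when $\ell\lambda>1$, the attractor typically carries an absolutely continuous invariant measure \cite{Tsujii,AGT}. Bam\'on, Kiwi, Rivera-Letelier and Urz\'ua \cite{BKRU} investigated its topology, and they proposed that its boundary is usually much simpler than its interior. We give their conjecture in the form in which it is recorded in \cite{LO}.

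\begin{conj}
Let $Tx=\ell x$ on $\R/\Z$ and fix $\lambda\in(0,1)$. For a $C^1$-generic potential $A$, the upper boundary of the attractor is made of finitely many pieces of unstable manifolds of periodic orbits of $\Phi$.
\end{conj}

The closest previous work is due to Lopes and Oliveira \cite{LO}. They obtained this conclusion for $C^2$ potentials that satisfy a twist condition and a combinatorial condition, and they also studied generic potentials for $\lambda$ close to $1$. To the best of our knowledge the conjecture has remained open. It is the discounted counterpart of the conjectures of Hunt, Ott and Yuan \cite{HO,YH} on the typical periodicity of maximizing measures. In that direction, generic periodicity was proved by Contreras \cite{Contreras} for Lipschitz potentials, in \cite{HLMXZ} for $C^1$ potentials, and by Gao, Shen and Zhang \cite{GSZ} for smooth and analytic potentials on the circle. These theorems concern time averages, and they do not describe the boundary for a given $\lambda$. For instance, several periodic orbits can lie on the boundary in a stable way (see Example \ref{excos}).

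We prove the conjecture, in all dimensions and in all the usual regularity classes. Our starting point is an idea of Mar\`o and Sorrentino \cite{MS}. For a conformally symplectic Tonelli flow, they turn the solution of the discounted Hamilton-Jacobi equation into a Lyapunov function. The attractor lies on one side of the zero level of this function, and the largest invariant set inside the zero level is an \emph{Aubry set}, which carries the minimizing measures. For the map \eqref{skew} the zero level is the upper boundary itself. We show that this boundary is piecewise smooth as soon as no point of the Aubry set has two optimal pasts. We then rule out such points by convexity with respect to the potential.

\subsection{Setting and statement of the main results}\label{secsetting}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq1$. Let $T:M\to M$ be an \emph{expanding map}, that is, a $C^1$ map with $\|DT\,v\|\geq\sigma\|v\|$ for some $\sigma>1$ and all $v\in TM$. Then $T$ is a finite covering. Fix $\varrho_0>0$ smaller than the convexity radius of $M$. For $z\in M$ and $n\geq1$ we denote by
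$$T_z^{-n}:B(T^nz,\varrho_0)\longrightarrow M$$
the inverse branch of $T^n$ that sends $T^nz$ to $z$. It is $\sigma^{-n}$-Lipschitz. If $y\in B(x,\varrho_0)$, the points of $T^{-n}y$ are exactly the points $T_z^{-n}y$ with $z\in T^{-n}x$. For each $n$, distinct points of a fibre $T^{-n}x$ are separated by a positive distance that does not depend on $x$.

A \emph{past} of $x\in M$ is a sequence $\ux=(x_1,x_2,\ldots)$ with $Tx_1=x$ and $Tx_{n+1}=x_n$. The set of all pasts is compact in the product topology. For $\lambda\in(0,1)$ and $A\in C^0(M)$ we put
\begin{equation}\label{defu}
S(\ux)=\sum_{n\geq1}\lambda^{n-1}A(x_n),\qquad u(x)=\max\{S(\ux):\ \ux\text{ is a past of }x\}.
\end{equation}
A past that achieves the maximum is called \emph{optimal}. The \emph{global attractor} is
$$\cK=\bigcap_{n\geq0}\Phi^n\big(M\times[-R,R]\big),\qquad R>\frac{\|A\|_\infty}{1-\lambda}.$$
Its \emph{upper boundary} $\partial^+\cK$ consists of the highest point of $\cK$ above each $x\in M$. We shall see that it is the graph of $u$. We define
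\begin{equation}\label{defA}
\Delta=u\circ T-A-\lambda u,\qquad Z=\{\Delta=0\},\qquad \cA=\bigcap_{j\geq0}T^{-j}Z,
\end{equation}
and we call $\cA$ the \emph{Aubry set}. The pair $(\lambda,A)$ is said to be \emph{regular} if $T$ is injective on $\cA$. When necessary, we indicate the dependence on $(\lambda,A)$ by subscripts.

A periodic point $p$ of $T$ has a periodic past $(p_1,p_2,\ldots)$. Set
$$S_p(y)=\sum_{n\geq1}\lambda^{n-1}A\big(T_{p_n}^{-n}y\big),\qquad y\in B(p,\varrho_0).$$
Then $(p,S_p(p))$ is the periodic point of $\Phi$ above $p$. The graph $W^u_\varrho(p)$ of $S_p$ over $B(p,\varrho)$ is its \emph{local unstable manifold}. The forward images of this graph form the unstable manifold of the periodic orbit.

Fix $\alpha\in(0,1]$. We write $C^\alpha(M)$ for the space of $\alpha$-H\"older functions (Lipschitz if $\alpha=1$) and $[\,\cdot\,]_\alpha$ for the H\"older seminorm. A Fr\'echet space $\cF$ is called \emph{admissible} if it is continuously included in $C^\alpha(M)$ and dense in $C^0(M)$. Examples are $C^\alpha(M)$ itself, the spaces $C^r(M)$ with $1\leq r\leq\infty$, and the space of real functions on a torus that have a bounded holomorphic extension to a given complex strip.

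A Borel set $\cG\subseteq\cF$ is \emph{prevalent} if some compactly supported probability measure on $\cF$ gives full measure to every translate of $\cG$. Prevalent sets are dense, and a countable intersection of prevalent sets is prevalent \cite{HSY}. Finally, $\dimH$ and $\dimB$ denote the Hausdorff dimension and the upper box dimension.

\begin{main}
Let $T$ be an expanding map of a closed connected manifold $M$, and let $\cF$ be an admissible space of potentials.
\begin{itemize}
\item[(i)] Every regular pair $(\lambda,A)$ has the following properties.
\begin{itemize}
\item[a)] The Aubry set is a finite union of periodic orbits, and every optimal past converges to one of them.
\item[b)] There exist $N\geq1$ and $\varrho>0$ such that
$$\partial^+\cK\subseteq\bigcup_{p\in\cA}\Phi^N\big(W^u_\varrho(p)\big).$$
Near each point of $M$, the function $u$ is the maximum of finitely many functions whose graphs lie in this union. These functions are of class $C^r$, $r\in\{1,2,\ldots,\infty,\omega\}$, if $T$ and $A$ are.
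\item[c)] All pairs close to $(\lambda,A)$ in $(0,1)\times C^0(M)$ are regular and have the same Aubry set.
\end{itemize}
\item[(ii)] For every $\lambda\in(0,1)$, the set of $A\in\cF$ such that $(\lambda,A)$ is regular is open, dense and prevalent. More precisely, for every $\varepsilon\in(0,1)$ there is a finite-dimensional subspace $V\subset\cF$ such that, for all $A\in\cF$,
$$\dimH\{\varphi\in V:\ (\lambda,A+\varphi)\text{ is not regular}\}\leq\dim V-1+\varepsilon.$$
\item[(iii)] There is a residual and prevalent set of $A\in\cF$ for which:
\begin{itemize}
\item[a)] $\dimB\cA_{\lambda,A}=0$ for every $\lambda\in(0,1)$;
\item[b)] $(\lambda,A)$ is regular for all $\lambda$ outside a closed subset of $(0,1)$ of Hausdorff dimension zero.
\end{itemize}
\item[(iv)] Let $M=\R/\Z$ and let $\cF$ be continuously included in $C^1(M)$. For every $\lambda\in(0,1)$ there is an open, dense and prevalent set of $A\in\cF$ for which $\partial^+\cK$ is a union of finitely many arcs, each contained in the unstable manifold of a periodic orbit of $\Phi$.
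\end{itemize}
\end{main}

\begin{remark}
{\it i}) The Conjecture is the case $\cF=C^1(\R/\Z)$, $Tx=\ell x$ of item (iv). Replacing $A$ by $-A$, one gets the same statements for the lower boundary.\\
{\it ii}) The space $V$ can be taken inside any subspace of $\cF$ that is dense in $C^0(M)$, and it can be enlarged at will (see Lemma \ref{lemV}). On a torus, for example, Lebesgue almost every trigonometric polynomial of sufficiently large degree gives a regular pair with a given $\lambda$.\\
{\it iii}) The codimension in (ii) cannot be larger than one, and there are $C^\infty$ potentials for which the conclusion of (iv) fails. See Examples \ref{excodim} and \ref{exaperiodic}.\\
{\it iv}) Letting $\lambda\to1$, one recovers from (i) and (ii) the density statement in Contreras' theorem \cite{Contreras}. See Section \ref{seclimit}.
\end{remark}

\begin{remark}
Besides \cite{MS}, we have borrowed from the following sources. The description of the upper boundary through equation \eqref{eqHJ} appears in \cite{BKRU,LO}, and this equation was used in ergodic optimization by Bousch \cite{Bousch}. Proposition \ref{propties} is a variant of the classical estimate for the singular set of a convex function \cite{Zajicek}; estimates of this kind were used in Aubry-Mather theory by Bernard and Contreras \cite{BC,Bernard}. Bounding complexity by a local multiplicity is a standard device for piecewise defined maps \cite{Buzzi}. The plan of proving low complexity first and periodicity afterwards is also followed in \cite{Contreras,GSZ}, and for piecewise contractions in \cite{NPR}.
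\end{remark}

\subsection*{Organization of the article}
Section \ref{secdiscount} introduces the discounted equation and the Lyapunov function. The parts of the Main Theorem are proved as follows.
\begin{itemize}
\item Item (i) is proved in Section \ref{secaubry}, Propositions \ref{propfinite} and \ref{propstructure}.
\item Items (ii) and (iii) are proved in Section \ref{secexceptional}. They rest on Proposition \ref{propcover} and on the study of occupation measures in Section \ref{secmeasures}.
\item Item (iv) is proved in Section \ref{seccircle}.
\end{itemize}
Section \ref{seclimit} deals with the limit $\lambda\to1$, and Section \ref{secexamples} contains examples.

\section{The discounted equation and the global attractor}\label{secdiscount}

In this section we collect the properties of the function $u$ defined in \eqref{defu}. It plays the role of the solution of the discounted Hamilton-Jacobi equation in \cite{MS}.

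\begin{proposition}\label{propu}
Let $\lambda\in(0,1)$ and $A\in C^0(M)$.
\begin{enumerate}
\item The function $u$ is continuous and satisfies
\begin{equation}\label{eqHJ}
u(x)=\max_{Tz=x}\{A(z)+\lambda u(z)\}.
\end{equation}
In particular, $\Delta\geq0$ and $T(Z)=M$.
\item For any other pair $(\lambda',A')$,
$$\|u_{\lambda,A}-u_{\lambda',A'}\|_\infty\leq\frac{\|A-A'\|_\infty}{1-\lambda}+\frac{|\lambda-\lambda'|\,\|A'\|_\infty}{(1-\lambda)(1-\lambda')}.$$
In particular, $\Delta\in C^0(M)$ depends continuously on $(\lambda,A)$.
\item If $A\in C^\alpha(M)$, then $[u]_\alpha\leq C\,[A]_\alpha$, where $C$ depends neither on $\lambda$ nor on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{eqHJ} follows by splitting off the first term of $S$. The estimate in (2) holds for the sum $S(\ux)$ along each past, and therefore for the maximum.

Let $d(x,y)<\varrho_0$ and let $\ux$ be a past of $x$. Then $y_n=T^{-n}_{x_n}y$ defines a past of $y$, which we call the \emph{continuation} of $\ux$. It satisfies $d(x_n,y_n)\leq\sigma^{-n}d(x,y)$. Since the roles of $x$ and $y$ can be exchanged, $u$ is continuous. For $A\in C^\alpha(M)$ we obtain
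$$|u(x)-u(y)|\leq[A]_\alpha\, d(x,y)^\alpha\sum_{n\geq1}\sigma^{-n\alpha}.$$
Any two points of $M$ are joined by a chain of a bounded number of such steps along a minimizing geodesic. This proves (3).
\end{proof}

Following \cite{MS}, we now use $u$ to build a Lyapunov function:
$$F(x,s)=s-u(x).$$

\begin{proposition}\label{propLyap}
We have
\begin{equation}\label{lyap}
F(\Phi(x,s))=\lambda F(x,s)-\Delta(x)\leq\lambda F(x,s).
\end{equation}
The attractor is $\cK=\{(x,S(\ux)):\ x\in M,\ \ux\text{ a past of }x\}$. Hence $\cK\subseteq\{F\leq0\}$ and $\partial^+\cK=\{F=0\}$. A past $\ux$ is optimal if and only if $x_n\in Z$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Formula \eqref{lyap} restates the definition of $\Delta$. If $\ux$ is a past of $x$, then
\begin{equation}\label{iterate}
\Phi^n(x_n,s)=\Big(x,\ \sum_{j=1}^n\lambda^{j-1}A(x_j)+\lambda^ns\Big).
\end{equation}
Thus $\Phi^n(M\times[-R,R])$ contains the compact set $\{(x,S(\ux))\}$ and lies within distance $2\lambda^nR$ of it. This identifies $\cK$. The last claim follows from $\Delta\geq0$ and the telescoping identity
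$$u(x)-S(\ux)=\sum_{n\geq1}\lambda^{n-1}\Delta(x_n).\qedhere$$
\end{proof}

\section{The Aubry set}\label{secaubry}

We turn to the set $\cA$ defined in \eqref{defA}. For $N\geq1$ let
$$Z_N=\{z\in M:\ T^jz\in Z\text{ for }0\leq j<N\}.$$
The following properties come directly from Propositions \ref{propu} and \ref{propLyap}.
\begin{itemize}
\item[a.1)] The points of $Z_N\cap T^{-N}x$ are exactly the $N$-th entries of the optimal pasts of $x$.
\item[a.2)] The compact non-empty sets $Z_N$ decrease to $\cA$. So $\cA$ is compact and non-empty.
\item[a.3)] If $x\in\cA$, then every preimage of $x$ in $Z$ belongs to $\cA$. Hence $T\cA=\cA$, and the optimal pasts of points of $\cA$ stay in $\cA$. The pair $(\lambda,A)$ is regular if and only if every point of $\cA$ has only one optimal past.
\item[a.4)] By \eqref{lyap}, the graph of $u$ over $\cA$ is the largest forward-invariant subset of $\{F=0\}$. This corresponds to the characterization of the Aubry set in \cite[Main Theorem (ii,d)]{MS}.
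\end{itemize}

\begin{proposition}\label{propfinite}
If $(\lambda,A)$ is regular, then $\cA$ is a finite union of periodic orbits.
\end{proposition}

\begin{proof}
The restriction of $T$ to $\cA$ is a homeomorphism. Let $G$ be its inverse. If $x,y\in\cA$ are close, then $Gy$ and $T^{-1}_{Gx}y$ are preimages of $y$ close to $Gx$, so they coincide. By uniform continuity, there is therefore $\delta>0$ such that $d(Gx,Gy)\leq\sigma^{-1}d(x,y)$ whenever $d(x,y)<\delta$.

Cover $\cA$ by finitely many subsets of diameter less than $\delta$, say $q$ of them. Their images under $G^n$ cover $\cA$ and have diameter less than $\sigma^{-n}\delta$. Hence $\cA$ has at most $q$ points, and $T$ permutes them.
\end{proof}

\begin{proposition}\label{propstructure}
A regular pair has properties {\rm a), b)} and {\rm c)} of item {\rm(i)} of the Main Theorem.
\end{proposition}

\begin{proof}
Let $p\in\cA$, with periodic past $(p_1,p_2,\ldots)$. By a.3, $\Delta$ is positive at every preimage of $p$ other than $p_1$. Choose $\varrho<\varrho_0$ so small that the balls $B(p,\varrho)$, $p\in\cA$, are disjoint and
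\begin{equation}\label{open1}
\Delta>0\ \text{ on }\ T_z^{-1}\big(\overline{B(p,\varrho)}\big)\qquad\text{for all }p\in\cA,\ z\in T^{-1}p\setminus\{p_1\}.
\end{equation}
Let $U$ be the union of these balls. By a.2 there is $N$ with $Z_N\subset U$, that is,
\begin{equation}\label{open2}
\max_{0\leq j<N}\Delta\circ T^j>0\ \text{ on }\ M\setminus U.
\end{equation}

Every $y\in B(p,\varrho)$ has a preimage in $Z$. By \eqref{open1}, this preimage can only be $T^{-1}_{p_1}y$, which lies in $B(p_1,\varrho)$. By induction, the only optimal past of $y$ is $(T^{-n}_{p_n}y)_{n\geq1}$. In particular, $u=S_p$ on $B(p,\varrho)$.

Now let $\ux$ be an optimal past of any $x\in M$. Then $x_N\in Z_N\subset U$, say $x_N\in B(p,\varrho)$, and $(x_{N+n})_{n\geq1}$ is an optimal past of $x_N$. Therefore
\begin{equation}\label{tail}
x_{N+n}=T^{-n}_{p_n}x_N\qquad\text{for all }n\geq1.
\end{equation}
Together with Proposition \ref{propfinite}, this proves a). By \eqref{iterate} we also have $(x,u(x))=\Phi^N(x_N,S_p(x_N))$, which is the inclusion in b).

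Fix $x\in M$ and let $z^1,\ldots,z^q$ be the points of $Z_N\cap T^{-N}x$. By a.1 and \eqref{tail}, they label the optimal pasts of $x$. Since $Z_N$ is closed, for $y$ close to $x$ the set $Z_N\cap T^{-N}y$ is contained in $\{T^{-N}_{z^i}y\}_i$, and these $q$ points lie in $U$. So every optimal past of $y$ is the continuation of an optimal past of $x$. Let $S_i(y)$ be the sum $S$ along the $i$-th continuation. Then
\begin{equation}\label{localmax}
u=\max\{S_1,\ldots,S_q\}\quad\text{near }x,
\end{equation}
and the graph of each $S_i$ is the image under $\Phi^N$ of a part of some $W^u_\varrho(p)$.

It remains to check the smoothness of $S_p$, for $\varrho$ small. Take charts centred at the points of $\cA$ and isometric at their centres. On small balls of a common radius in these charts, the branches $T^{-1}_{p_1}$ have derivative of norm at most some $\kappa<1$. Let $a_n$ be the supremum norm of the $j$-th derivative of $T^{-n}_{p_n}$, where $j\leq r$. The chain rule and induction on $j$ give $a_{n+1}\leq\kappa a_n+C_j$. So these derivatives are bounded uniformly in $n$, and the series defining $S_p$ converges with its derivatives up to order $r$. In the analytic case, the branches extend to holomorphic contractions between small complex balls, on which the series converges uniformly. This proves b).

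Finally, \eqref{open1} and \eqref{open2} are strict inequalities on compact sets. By Proposition \ref{propu}(2), they hold with the same $U$ and $N$ for all pairs $(\lambda',A')$ close to $(\lambda,A)$. For such a pair, the Aubry set $\cA'$ lies in $U$, and the only optimal past of $y\in B(p,\varrho)$ is again $(T^{-n}_{p_n}y)_{n\geq1}$. So $(\lambda',A')$ is regular by a.3. The periodic pasts of the points of $\cA$ are still optimal, whence $\cA\subseteq\cA'$. Conversely, the optimal past of a point of $\cA'$ is periodic and converges to $\cA$, so that point belongs to $\cA$. This proves c).
\end{proof}

For pairs that may not be regular, we shall use a weaker kind of stability. Given integers $L,q\geq1$, we say that $(\lambda,A)$ is \emph{$(L,q)$-bounded} if
$$\#\big(Z_L\cap T^{-L}x\big)\leq q\qquad\text{for all }x\in M.$$

\begin{proposition}\label{propcover}
Let $(\lambda,A)$ be $(L,q)$-bounded. Then there are a neighborhood $\cU$ of $(\lambda,A)$ in $(0,1)\times C^0(M)$ and a compact set $K\subseteq M$, with
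$$\dimB K\leq\frac{\log q}{L\log\sigma},$$
such that every pair in $\cU$ is $(L,q)$-bounded and has its Aubry set contained in $K$.
\end{proposition}

\begin{proof}
Put $Y_\delta=\{z:\ \Delta(T^jz)\leq\delta\text{ for }0\leq j<L\}$. We claim that some $\delta\in(0,\varrho_0)$ has the following property:
\begin{itemize}
\item[($*$)] for every $x\in M$, at most $q$ of the sets $T^{-L}_zB(x,\delta)$, $z\in T^{-L}x$, meet $Y_\delta$.
\end{itemize}
If not, for a sequence $\delta\to0$ we find $q+1$ distinct points in one fibre of $T^L$, each within distance $\delta$ of $Y_\delta$. Such points are uniformly separated. A subsequence then converges to $q+1$ distinct points of $Z_L$ in one fibre, against the hypothesis.

Fix this $\delta$. Let $\cU$ be the set of pairs whose function $\Delta'$ satisfies $\|\Delta'-\Delta\|_\infty<\delta$. For such a pair $Z'_L\subseteq Y_\delta$. So the pair is $(L,q)$-bounded by ($*$), and its Aubry set is contained in
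$$K=\bigcap_{j\geq0}T^{-jL}Y_\delta.$$

We show by induction on $J$ that, for every $x$, at most $q^J$ of the sets $T_z^{-JL}B(x,\delta)$, $z\in T^{-JL}x$, meet $K$. The case $J=1$ follows from ($*$). Suppose that $y\in K\cap T_{z'}^{-(J+1)L}B(x,\delta)$, and let $z=T^Lz'$. Then
$$T^Ly\in K\cap T_z^{-JL}B(x,\delta)\subseteq B(z,\delta).$$
This leaves at most $q^J$ choices for $z$. Moreover $y\in Y_\delta\cap T^{-L}_{z'}B(z,\delta)$, so by ($*$) there are at most $q$ choices of $z'$ for each $z$. This completes the induction.

Covering $M$ by finitely many balls of radius $\delta$, we see that $K$ is covered by $O(q^J)$ sets of diameter at most $2\delta\sigma^{-JL}$. The bound on $\dimB K$ follows.
\end{proof}

\section{Occupation measures and ties}\label{secmeasures}

In this section we estimate the set of parameters for which some point has several optimal pasts. To each past we associate its \emph{occupation measure}
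$$\mu_{\lambda,\ux}=\sum_{n\geq1}\lambda^{n-1}\delta_{x_n},\qquad\text{so that}\qquad S(\ux)=\int A\,d\mu_{\lambda,\ux}.$$
It depends continuously on $(\lambda,\ux)$ in the weak$^*$ topology. We first show that different pasts have independent measures.

\begin{lemma}\label{lemindep}
Let $x\in M$, $\lambda\in(0,1)$ and $m,L\geq1$.
\begin{enumerate}
\item Two pasts of $x$ with different first entries have different occupation measures.
\item Among $mL+2$ pasts of $x$ with pairwise different $L$-th entries, there are $m+1$ whose occupation measures are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $T$ is injective on the set of its periodic points.

(1) Let $\ux,\uy$ be the two pasts. At least one of $x_1,y_1$ is not periodic, say $x_1$. Then $x_1$ occurs at most once in any past. Hence $\mu_{\lambda,\ux}(\{x_1\})=1$, while $\mu_{\lambda,\uy}(\{x_1\})\leq\lambda$.

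(2) Let $z^i$ be the $L$-th entries and $\mu^i$ the measures. Clearly $\mu^i(\{z^i\})>0$. So it is enough to find $m+1$ indices such that $\mu^i(\{z^j\})=0$ for any two distinct indices $i,j$ among them.

If $x$ is not periodic, then $z^j$ can occur in a past of $x$ only as the $L$-th entry. Any $m+1$ indices will do.

If $x$ is periodic, at most one of the $z^i$ is periodic. For each of the others, let $h(z^i)\in\{1,\ldots,L\}$ be the least $h$ such that $T^hz^i$ is periodic. There are at least $mL+1$ of these points, so $m+1$ of them have the same value of $h$. If two of those occurred in the same past, one would be a forward iterate of the other and would have a smaller value of $h$. This is impossible.
\end{proof}

By compactness, finitely many test functions detect this independence.

\begin{lemma}\label{lemV}
Let $\Lambda\subset(0,1)$ be compact, let $m,L\geq1$, and let $\cD$ be a dense linear subspace of $C^0(M)$. There is a finite-dimensional subspace $V\subset\cD$ with the following properties, for all $\lambda\in\Lambda$ and $x\in M$.
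\begin{itemize}
\item[v.1)] Two pasts of $x$ with different first entries have occupation measures that define different elements of $V^*$.
\item[v.2)] The occupation measures of $mL+2$ pasts of $x$ with pairwise different $L$-th entries span an affine subspace of $V^*$ of dimension at least $m$.
\end{itemize}
Every larger finite-dimensional space has the same properties.
\end{lemma}

\begin{proof}
Consider the tuples formed by some $\lambda\in\Lambda$ and by $mL+2$ pasts of a common point with pairwise different $L$-th entries. They form a compact set, because distinct points of a fibre are uniformly separated. By Lemma \ref{lemindep}(2), each tuple gives $m+1$ linearly independent measures $\mu^0,\ldots,\mu^m$. Since $\cD$ is dense, there are $\varphi_1,\ldots,\varphi_m\in\cD$ such that
$$\det\Big(\int\varphi_a\,d(\mu^b-\mu^0)\Big)_{1\leq a,b\leq m}\neq0.$$
The same functions work for all nearby tuples. Hence finitely many elements of $\cD$ suffice for v.2. The same argument, based on Lemma \ref{lemindep}(1), gives finitely many elements that suffice for v.1. Let $V$ be the span of all of them. The last assertion is clear.
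\end{proof}

From now on $\Lambda\subset(0,1)$ is either a point or a compact interval. We put $k=0$ in the first case and $k=1$ in the second.

Fix $A\in C^\alpha(M)$ and a subspace $V\subset C^\alpha(M)$ of finite dimension $D$. For $K\subseteq M$ and $m\geq1$, let $E_m(K)$ be the set of $(\lambda,\varphi)\in\Lambda\times V$ with the following property: for some $x\in K$, the occupation measures of the pasts of $x$ that are optimal for $(\lambda,A+\varphi)$ span an affine subspace of $V^*$ of dimension at least $m$. In this situation we speak of a \emph{tie of order $m$} at $x$.

\begin{proposition}\label{propties}
If $E_m(K)$ is not empty, then
$$\dimH E_m(K)\leq k+D-m+\frac{\dimB K}{\alpha}.$$
\end{proposition}

\begin{proof}
Fix a basis of $V$. Suppose that $(\lambda,\varphi)$ has a tie of order $m$ at $x\in K$. Then we can select $m$ basis vectors $\varphi_1,\ldots,\varphi_m$ such that the vectors
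\begin{equation}\label{slopes}
\Big(\int\varphi_1\,d\mu_{\lambda,\ux},\ \ldots,\ \int\varphi_m\,d\mu_{\lambda,\ux}\Big),\qquad \ux\text{ an optimal past of }x,
\end{equation}
affinely span $\R^m$. Their convex hull contains a closed ball with rational centre $c$ and rational radius $\eta>0$. There are only countably many choices of the selected vectors, of $c$, of $\eta$, and of an integer bound for $\|\varphi\|$. So it is enough to estimate the subset $E\subseteq E_m(K)$ that corresponds to one such choice.

Write a parameter as $(w,t)$. Here $t\in\R^m$ lists the selected coordinates of $\varphi$, and $w$ lists $\lambda$ and the other $D-m$ coordinates. Denote the function \eqref{defu} of this parameter by $u(x;w,t)$. By Proposition \ref{propu}, there is $C$ such that, on the bounded range under consideration,
\begin{equation}\label{holder}
|u(x;w,t)-u(x';w',t)|\leq C\big(d(x,x')^\alpha+|w-w'|\big).
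\end{equation}

Let $(w,t)\in E$, with its tie at $x$. A past that is optimal at $(w,t)$ is still a competitor at $(w,t')$. Therefore
$$u(x;w,t')\geq u(x;w,t)+\langle\xi,t'-t\rangle$$
for every vector $\xi$ in \eqref{slopes}, and hence for every $\xi$ in their convex hull. Maximizing over the ball, we find
$$u(x;w,t')\geq u(x;w,t)+\langle c,t'-t\rangle+\eta|t'-t|.$$
If also $(w',t')\in E$, with its tie at $x'$, then in the same way
$$u(x';w',t)\geq u(x';w',t')+\langle c,t-t'\rangle+\eta|t-t'|.$$
When we add these two inequalities, the terms containing $c$ cancel. Using \eqref{holder} at $t$ and at $t'$, we obtain
\begin{equation}\label{key}
\eta\,|t-t'|\leq C\big(d(x,x')^\alpha+|w-w'|\big).
\end{equation}

Let $b>\dimB K$ and let $\delta>0$ be small. Cover $K$ by $O(\delta^{-b/\alpha})$ sets of diameter at most $\delta^{1/\alpha}$. Cover the range of $w$ by $O(\delta^{-(k+D-m)})$ cubes of side $\delta$. By \eqref{key}, the points of $E$ whose tie lies in a given set and whose coordinate $w$ lies in a given cube form a set of diameter $O(\delta)$. Hence $\dimB E\leq k+D-m+b/\alpha$, and we let $b$ decrease to $\dimB K$.
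\end{proof}

\section{The exceptional set}\label{secexceptional}

We now apply Proposition \ref{propties} twice. The first application is to ties of high order on all of $M$, and it confines the Aubry set to a set of small dimension. The second is to ties of order one on that small set.

Given $\varepsilon\in(0,1)$, fix integers $m$ and $L$ such that
\begin{equation}\label{choice}
m>1+\frac d\alpha,\qquad \frac{\log(mL+1)}{L\log\sigma}\leq\alpha\varepsilon.
\end{equation}
Put $q=mL+1$. Let $V$ be given by Lemma \ref{lemV} with $\cD=\cF$, and let $D=\dim V$.

\begin{proposition}\label{propexceptional}
For every $A\in C^\alpha(M)$ the following hold.
\begin{enumerate}
\item The set of $(\lambda,\varphi)\in\Lambda\times V$ such that $(\lambda,A+\varphi)$ is not $(L,q)$-bounded has Hausdorff dimension smaller than $k+D-1$.
\item The set of $(\lambda,\varphi)\in\Lambda\times V$ such that $(\lambda,A+\varphi)$ is not regular has Hausdorff dimension at most $k+D-1+\varepsilon$.
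\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that the pair is not $(L,q)$-bounded. By a.1, some point has $mL+2$ optimal pasts with pairwise different $L$-th entries. By v.2, $(\lambda,\varphi)\in E_m(M)$. Proposition \ref{propties} and \eqref{choice} give
$$\dimH E_m(M)\leq k+D-m+\frac d\alpha<k+D-1.$$

(2) By Proposition \ref{propcover} and \eqref{choice}, each $(L,q)$-bounded parameter has a neighborhood in $\Lambda\times V$ on which all the Aubry sets lie in a single set $K$ with $\dimB K\leq\alpha\varepsilon$.

Let $(\lambda,\varphi)$ be a non-regular parameter in this neighborhood. Some point $x$ of its Aubry set has two preimages in the Aubry set. So $x\in K$, and $x$ has two optimal pasts with different first entries. By v.1, $(\lambda,\varphi)\in E_1(K)$. By Proposition \ref{propties},
$$\dimH E_1(K)\leq k+D-1+\varepsilon.$$
Countably many such neighborhoods cover the $(L,q)$-bounded parameters. The remaining parameters are covered by (1).
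\end{proof}

\begin{proof}[Proof of item {\rm(ii)} of the Main Theorem]
Take $\Lambda=\{\lambda\}$, so that $k=0$. The dimension estimate is Proposition \ref{propexceptional}(2). The set of $A\in\cF$ that give a regular pair is open by item (i,c). Since $\varepsilon<1$, each of its translates has full Lebesgue measure in $V$. So it is prevalent, as witnessed by the normalized Lebesgue measure on a ball of $V$. In particular, it is dense.
\end{proof}

\begin{proof}[Proof of item {\rm(iii)} of the Main Theorem]
For $j\geq3$, take $\Lambda=[1/j,1-1/j]$ and $\varepsilon=1/j$, with the corresponding $L$, $q$ and $V$. Let $\cG_j$ be the set of $A\in\cF$ such that:
\begin{itemize}
\item $(\lambda,A)$ is $(L,q)$-bounded for all $\lambda\in\Lambda$;
\item the set $X_A$ of those $\lambda\in\Lambda$ for which $(\lambda,A)$ is not regular has Hausdorff measure $\cH^{2/j}(X_A)=0$.
\end{itemize}
The first condition is open, by Proposition \ref{propcover} and the compactness of $\Lambda$. Non-regular pairs form a closed set, so the condition $X_A\subset O$ is open in $A$ for every open $O\subset\R$. The second condition says that, for every $i\geq1$, $X_A$ is covered by open intervals whose lengths $l_n$ satisfy $\sum l_n^{2/j}<1/i$. Thus $\cG_j$ is a $G_\delta$ set.

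Fix $A\in\cF$. The set in Proposition \ref{propexceptional}(1) has dimension smaller than $D$, so its projection to $V$ is Lebesgue null. The set $E$ in Proposition \ref{propexceptional}(2) satisfies $\cH^{D+2/j}(E)=0$. The slicing inequality \cite[Theorem 7.7]{Mattila} gives
$$\int_V^*\cH^{2/j}(X_{A+\varphi})\,d\varphi\leq C\,\cH^{D+2/j}(E)=0.$$
Hence $A+\varphi\in\cG_j$ for almost every $\varphi\in V$, and $\cG_j$ is prevalent.

The intersection of the sets $\cG_j$ is a prevalent $G_\delta$ set, and so it is also residual. Its elements satisfy b) by construction. They satisfy a) by Proposition \ref{propcover} and \eqref{choice}.
\end{proof}

\section{The case of the circle}\label{seccircle}

Let $M=\R/\Z$, let $\cF$ be continuously included in $C^1(M)$, and fix $\lambda$. The functions $S_i$ in \eqref{localmax} could still cross each other infinitely many times. We exclude this by a transversality condition.

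The derivative of $S$ along the continuation of a past $\ux$ is its \emph{slope}
$$S'(\ux)=\sum_{n\geq1}\lambda^{n-1}\frac{A'(x_n)}{(T^n)'(x_n)}.$$
It depends continuously on $\ux$ and on $A\in C^1(M)$. We call $A$ \emph{transverse} if any two optimal pasts of the same point, with different first entries, have different slopes.

In that case, any two distinct optimal pasts of the same point have different slopes. Indeed, deleting their common initial part leaves two optimal pasts with different first entries, and it multiplies the difference of the slopes by a non-zero factor.

\begin{proposition}\label{proptransverse}
The set of transverse potentials $A\in\cF$ such that $(\lambda,A)$ is regular is open and prevalent.
\end{proposition}

\begin{proof}
The pairs of pasts of a common point with different first entries form a compact set. Optimality of a past is a closed condition in $(\ux,A)$. Therefore transversality is an open condition. So is regularity, by item (i,c).

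Fix $A\in\cF$ and take $V$ as in the proof of item (ii). We know that $(\lambda,A+\varphi)$ is regular for almost every $\varphi\in V$.

Call a \emph{sheet} a family of pasts $y\mapsto\underline g(y)$, defined on a short open interval $I$ with rational endpoints, of the following form. For some $N$ and some periodic point $p$, the entry $g_N$ is an inverse branch of $T^N$ with values in $B(p,\varrho_0)$, and $g_{N+n}=T^{-n}_{p_n}\circ g_N$ for all $n\geq1$. There are countably many sheets, and they do not depend on the potential. By \eqref{tail}, every optimal past of a regular pair belongs to a sheet.

Let $\underline g$ and $\underline h$ be two sheets on the same interval $I$, with $g_1\neq h_1$. For $B\in C^1(M)$ define
$$\Theta_B(y)=\int B\,d\big(\mu_{\lambda,\underline g(y)}-\mu_{\lambda,\underline h(y)}\big).$$
This is a $C^1$ function of $y\in I$, and it is linear in $B$. It suffices to prove that, for almost every $\varphi\in V$, the function $\Theta_{A+\varphi}$ and its derivative have no common zero.

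By v.1, $I$ is a countable union of compact intervals $J$ such that $\Theta_\psi$ does not vanish on $J$ for some $\psi=\psi_J\in V$. For $t\in\R$, the function
$$\Theta_{A+\varphi+t\psi}=\Theta_{A+\varphi}+t\,\Theta_\psi$$
has a common zero with its derivative in $J$ only if $t$ is a critical value of $-\Theta_{A+\varphi}/\Theta_\psi$ on $J$. The critical values of a $C^1$ function of one variable form a null set. So the closed set of $\varphi\in V$ that produce such a zero in $J$ meets every line parallel to $\psi$ in a null set. It is null by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of item {\rm(iv)} of the Main Theorem]
Let $A$ belong to the set in Proposition \ref{proptransverse}, and let $x\in M$. The functions $S_1,\ldots,S_q$ in \eqref{localmax} have the same value at $x$ and pairwise different derivatives there. So $u$ coincides with the function of largest derivative on an interval $[x,x+\delta]$, and with the function of smallest derivative on $[x-\delta,x]$. By item (i,b), the graph of $u$ over each of these two intervals is an arc of the unstable manifold of a periodic orbit. Finitely many intervals $(x-\delta,x+\delta)$ cover the circle.
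\end{proof}

\section{Limit to the undiscounted case}\label{seclimit}

In \cite{MS}, the invariant measures supported on the Aubry set are characterized as the minimizers of an action corrected by the discounted solution. We record the analogous fact here. A $T$-invariant probability measure is called \emph{maximizing} for $B\in C^0(M)$ if it maximizes $\int B\,d\nu$ among all $T$-invariant probability measures $\nu$.

\begin{proposition}\label{propmeasures}
The maximizing measures of $A-(1-\lambda)u$ are exactly the invariant probability measures supported on $\cA$.
\end{proposition}

\begin{proof}
If $\nu$ is invariant, then \eqref{defA} gives
$$\int\big(A-(1-\lambda)u\big)\,d\nu=-\int\Delta\,d\nu\leq0.$$
Equality holds if and only if $\nu$ is supported on $Z$. By invariance, this means that $\nu$ is supported on $\cA$. Such measures exist, by a.2 and a.3.
\end{proof}

As $\lambda\to1$, the correction $(1-\lambda)u$ becomes small in the H\"older norm, up to an additive constant. This yields a short proof of the following known result.

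\begin{corollary}[Contreras \cite{Contreras}]
The potentials whose maximizing measures are all supported on a finite union of periodic orbits are dense in $C^\alpha(M)$.
\end{corollary}

\begin{proof}
Let $A\in C^\alpha(M)$. For each $\lambda$, item (ii) provides $A_\lambda$ such that $\|A_\lambda-A\|_{C^\alpha}\leq1-\lambda$ and $(\lambda,A_\lambda)$ is regular. Let $u_\lambda$ be the corresponding function \eqref{defu}, and put
$$B_\lambda=A_\lambda-(1-\lambda)(u_\lambda-\min u_\lambda).$$
By Proposition \ref{propu}(3), $u_\lambda-\min u_\lambda$ stays bounded in $C^\alpha(M)$. Hence $B_\lambda\to A$ as $\lambda\to1$. By Propositions \ref{propmeasures} and \ref{propfinite}, the maximizing measures of $B_\lambda$ are supported on a finite union of periodic orbits.
\end{proof}

\begin{remark}
The function $u_\lambda$ has corners in general. So this argument does not give density in smooth topologies for the undiscounted problem, and we make no claim about that question.
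\end{remark}

\section{Examples}\label{secexamples}

In the following examples $M=\R/\Z$, $Tx=\ell x$ with $\ell\geq2$, and $\lambda\in(0,1)$ is arbitrary.

\begin{example}[{\bf The cosine potential}]\label{excos}
Let $A(x)=\cos2\pi x$ and $|x|\leq1/2$. For every $n$, the point $x/\ell^n$ is a closest point to $0$ in $T^{-n}x$, and it is the only one if $|x|<1/2$. Hence
$$u(x)=\sum_{n\geq1}\lambda^{n-1}\cos\frac{2\pi x}{\ell^n},\qquad Z=\Big[-\frac1{2\ell},\frac1{2\ell}\Big],\qquad\cA=\{0\}.$$
The pair is regular. The upper boundary is a single arc of the unstable manifold of a fixed point, with a corner above $x=1/2$.

Now take $\ell=3$ and the potential $\cos4\pi x$. The map $x\mapsto2x$ commutes with $T$ and is a bijection between corresponding fibres of $T$. It therefore reduces this case to the previous one, and $\cA=\{0,1/2\}$. By item (i,c), both fixed points stay on the upper boundary under all $C^0$-small perturbations of the potential.
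\end{example}

\begin{example}[{\bf Codimension one is optimal}]\label{excodim}
By Example \ref{excos} and item (i,c), we have $0\in\cA$ for all potentials near $\cos2\pi x$. For $-\cos2\pi x$, the constant past of $0$ is not optimal, so $\Delta(0)>0$. Thus $0\notin\cA$ for all potentials near $-\cos2\pi x$.

The Aubry set is constant along any path of regular pairs. Hence every segment joining these two neighborhoods contains a potential that gives a non-regular pair. Let $V$ be a finite-dimensional space containing $\cos2\pi x$. Projecting along this function, we see that such potentials form a subset of $V$ of Hausdorff dimension at least $\dim V-1$.
\end{example}

\begin{example}[{\bf An aperiodic boundary}]\label{exaperiodic}
Let $X\subset M$ be a non-empty compact set with $TX=X$ and without periodic points, for instance a Sturmian minimal set with irrational rotation number. Choose $A\in C^\infty(M)$ with $A\leq0$ and $A^{-1}(0)=X$.

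For $x\in X$ we have $u(x)=0$, and the pasts with $S(\ux)=0$ are exactly those contained in $X$. None of them converges to a periodic orbit. Therefore the points $(x,0)$, $x\in X$, belong to $\partial^+\cK$ but to no unstable manifold of a periodic orbit. So the Conjecture cannot hold for all smooth potentials.
\end{example}

\end{document}
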